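\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}

\title{Majority is Stablest: A Short Proof with Polynomial Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Majority is Stablest Theorem bounds the noise stability of functions with
small influences. We give a short proof of it, based on the induction of De,
Mossel and Neeman. The new observation is that a step of the induction loses
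something only when both correlated copies of the function move at that step.
One application of hypercontractivity bounds the total loss, with no smoothing
and no Fourier expansion. If the influences are at most $\tau$, the resulting
error is $5\tau^{(1-\rho)/6}/\sqrt{1-\rho}$, which improves on the logarithmic
error of De, Mossel and Neeman and on the polynomial error of Eldan, Mikulincer
and Raghavendra. We also shorten the Sum of Squares proof of the theorem.
\end{abstract}

\section{Introduction}

The Majority is Stablest Theorem of Mossel, O'Donnell and
Oleszkiewicz~\cite{MOO} settled questions about the approximability of
Max-Cut~\cite{KKMO} and the probability of voting paradoxes~\cite{Kalai}. Its
first proof combined an invariance principle with Borell's Gaussian
inequality~\cite{Borell}. De, Mossel and Neeman~\cite{DMN} later proved it by
induction on the dimension. In this paper we change the error term in their
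induction. This removes most of the work that follows the induction, and it
gives a stronger theorem.

\subsection{Functions with low influences}

Call $X,Y\in\bits^n$ \emph{$\rho$-correlated} if the pairs $(X_i,Y_i)$ are
independent, with $\E X_i=\E Y_i=0$ and $\E X_iY_i=\rho$.

\begin{definition}
For $f:\bits^n\to\R$, let $D_if(x)=\frac12(f(x^{i\to1})-f(x^{i\to-1}))$. The
influences and the noise stability of $f$ are
\[
 \Inf_i(f)=\E (D_if(X))^2,\qquad
 \Stab_\rho(f)=\E\big[f(X)f(Y)+(1-f(X))(1-f(Y))\big],
\]
where $X,Y$ are $\rho$-correlated.
\end{definition}

For $\{0,1\}$-valued $f$, this influence is a quarter of the probability that
flipping bit $i$ changes $f$.

\begin{theorem}[Majority is Stablest~\cite{MOO}]\label{thm:mis}
For all $\rho\in[0,1]$ and $\delta>0$ there is a $\tau>0$ such that every
$f:\bits^n\to[0,1]$ with mean $1/2$ and $\max_i\Inf_i(f)\le\tau$ satisfies
$\Stab_\rho(f)\le 1-\frac{\arccos\rho}{\pi}+\delta$.
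\end{theorem}

To treat other means, let $\Phi$ and $\phi$ be the standard normal distribution
function and density. For standard Gaussians $Z,Z'$ with correlation $\rho$, put
\[
 J_\rho(x,y)=\Pr[Z\le\Phi^{-1}(x),\ Z'\le\Phi^{-1}(y)],\qquad x,y\in[0,1].
\]
Sheppard's formula says that
$2J_\rho(\frac12,\frac12)=1-\frac{\arccos\rho}{\pi}$. The quantitative theorem
proved in~\cite{MOO,DMN} is that, for $0<\rho<1$ and $f$ of any mean,
\begin{equation}\label{eq:old}
 \E f(X)f(Y)\le J_\rho(\E f,\E f)+C(\rho)\frac{\log\log(1/\tau)}{\log(1/\tau)}.
\end{equation}

The proof in~\cite{DMN}, which is also the one presented in the
surveys~\cite{ODicm,MosSurvey}, follows the model of Bobkov's isoperimetric
inequality~\cite{Bobkov} and uses a concavity property of $J_\rho$ found by
Mossel and Neeman~\cite{MN}. It reveals the coordinates one at a time, and at
each step it pays the third moment of the change in the conditional mean of $f$.
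Small influences do not make the total cost small: for the tribes function,
revealed tribe by tribe, it is bounded below by a constant. So the proof first
smooths $f$, expands the restrictions of the smoothed function in the Fourier
basis, applies hypercontractivity to them, and then undoes the smoothing by
varying $\rho$. The weak rate in~\eqref{eq:old} comes from this detour.

Eldan, Mikulincer and Raghavendra~\cite{EMR} obtained the error
$C\tau^{(1-\rho)/27}/(1-\sqrt\rho)$ for $\{0,1\}$-valued $f$. Their proof also
smooths $f$. It uses a diffusion in the solid cube, a time-change coupling, a
level-one inequality and a hypercontractive estimate for the diffusion.

\paragraph{Question:} Can the induction be run on $f$ itself?

\paragraph{Main Result:} It can, and it proves the following.

\begin{theorem}\label{thm:main}
Let $0\le\rho<1$ and $\tau>0$. Suppose that $f,g:\bits^n\to[0,1]$ satisfy
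$\min\{\Inf_i(f),\Inf_i(g)\}\le\tau$ for every $i$. Then, for $\rho$-correlated
$X,Y$,
\[
 \E f(X)g(Y)\le J_\rho(\E f,\E g)+\frac{5}{\sqrt{1-\rho}}\,\tau^{(1-\rho)/6}.
\]
\end{theorem}

Taking $g=f$ gives~\eqref{eq:old} and the bound of~\cite{EMR}. It also gives
Theorem~\ref{thm:mis}, because $\Stab_\rho(f)=2\E f(X)f(Y)$ when $\E f=1/2$, and
the case $\rho=1$ is trivial. The two-function statement under this hypothesis is
due to Mossel~\cite{Mos}, with a weaker error. We do not claim that our exponent
is optimal.

Here is the idea. Suppose that the conditional means of $f(X)$ and $g(Y)$ move by
$\pm a$ and $\pm b$ at some step. Since $J_\rho$ is concave in each variable
separately, the step should be free if either $a$ or $b$ is zero. We show that it
costs $O(a^2|b|+|a|b^2)$, in place of the $O(|a|^3+|b|^3)$ of~\cite{DMN}. Now $a$
is a function of $X$ and $b$ is a function of $Y$. If a coordinate has small
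influence then a large move is a rare event, and by hypercontractivity a rare
event for $X$ seldom coincides with a rare event for $Y$. The noise between $X$
and $Y$ thus does the job of the smoothing.

The use of $J_\rho$, the induction by Taylor's theorem and the device of keeping
$f$ away from $0$ and $1$ are taken from~\cite{MN,DMN}. What is new is the mixed
error term (Claim~\ref{clm:base}) and the way it is summed
(Claim~\ref{clm:sum}). The proof occupies Sections~\ref{sec:tensor}
and~\ref{sec:mis}. It uses one computation with $J_\rho$ and the classical
hypercontractive inequality, and both are proved in the appendices.

\subsection{The Sum of Squares proof system}

Answering a question of O'Donnell and Zhou~\cite{OZ}, De, Mossel and Neeman also
gave Majority is Stablest a Sum of Squares (SoS) proof of constant degree. They
deduced that constant-degree SoS certifies the value of the Khot--Vishnoi Max-Cut
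instances~\cite{KV} to any fixed accuracy. Section~\ref{sec:sos}, which is not
needed for Theorem~\ref{thm:main}, gives a short proof of their SoS version of
Majority is Stablest. There we keep their plan, including the smoothing, since
the statement involves only low-degree influences. A compactness argument
replaces their term-by-term Taylor estimates, and a single identity replaces
their three estimates for the fourth moments. We have nothing to add to the
deduction for Max-Cut.

\section{The tensorization theorem}\label{sec:tensor}

Fix $0\le\rho<1$ and $0<\eps<1/2$, and write $J=J_\rho$ and
$L=(1-\rho)^{-3/2}\eps^{-2}$. Let $X,Y$ be $\rho$-correlated.

\begin{definition}
For $f,g:\bits^n\to[0,1]$, let $M_k=\E[f(X)\mid X_1,\dots,X_k]$ and
$N_k=\E[g(Y)\mid Y_1,\dots,Y_k]$. Write
\[
 M_k=M_{k-1}+a_kX_k,\qquad N_k=N_{k-1}+b_kY_k,
\]
where $a_k=\E[D_kf(X)\mid X_1,\dots,X_{k-1}]$ and
$b_k=\E[D_kg(Y)\mid Y_1,\dots,Y_{k-1}]$. Set
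\[
 \Delta(f,g)=\sum_{k=1}^n\E\big[a_k^2|b_k|+|a_k|b_k^2\big].
\]
\end{definition}

\begin{theorem}\label{thm:tensor}
For all $f,g:\bits^n\to[\eps,1-\eps]$,
\[
 \E J(f(X),g(Y))\le J(\E f,\E g)+L\,\Delta(f,g).
\]
\end{theorem}

\subsection{The base case}

We need the following properties of $J$, which are checked in
Appendix~\ref{app:J}. Subscripts $x,y$ denote partial derivatives.

\begin{claim}\label{clm:J}
\emph{(i)} $J(x,y)\ge xy$, and $J$ is $1$-Lipschitz in each variable.

\emph{(ii)} There are smooth positive functions $P,Q$ on $(0,1)^2$ with
\[
 J_{xx}=-\rho P^2,\qquad J_{xy}=PQ,\qquad J_{yy}=-\rho Q^2.
\]

\emph{(iii)} If $R\subseteq[\eps,1-\eps]^2$ is a closed axis-parallel rectangle
with sides at most $2a$ and $2b$, then
\[
 \max_R(PQ)-\big(\min_RP\big)\big(\min_RQ\big)\le L(a+b).
\]
\end{claim}

With an unspecified constant $L(\rho,\eps)$, part (iii) is immediate from (ii) by
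compactness. That is enough for Theorem~\ref{thm:mis}; the value of $L$ matters
only for the rate.

\begin{claim}\label{clm:base}
Let $U,V$ be random variables of mean zero with $|U|\le a$, $|V|\le b$ and
$\E UV\le\rho\sqrt{\E U^2\E V^2}$. If $x,y$ are numbers such that $x+U$ and $y+V$
take values in $[\eps,1-\eps]$, then
\[
 \E J(x+U,y+V)\le J(x,y)+L\,ab(a+b).
\]
\end{claim}

\begin{proof}
Let $R$ be the intersection of $[x-a,x+a]\times[y-b,y+b]$ with $[\eps,1-\eps]^2$,
and let $P_*,Q_*$ be the minima of $P,Q$ on $R$. By Taylor's theorem with the
Lagrange remainder, for each outcome there is a point $\xi\in R$ with
\begin{align*}
 &J(x+U,y+V)-J(x,y)-UJ_x(x,y)-VJ_y(x,y)\\
 &\qquad=P(\xi)Q(\xi)\,UV-\tfrac\rho2\big(P(\xi)^2U^2+Q(\xi)^2V^2\big)\\
 &\qquad\le P_*Q_*\,UV-\tfrac\rho2\big(P_*^2U^2+Q_*^2V^2\big)+L(a+b)\,ab.
\end{align*}
Passing to the minima only increases the two square terms, so the only cost is in
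the mixed term, where we used Claim~\ref{clm:J}(iii) and $|UV|\le ab$. Now take
expectations. The linear terms vanish, and
\[
 P_*Q_*\E UV\le\rho\sqrt{P_*^2\E U^2\cdot Q_*^2\E V^2}
 \le\tfrac\rho2\big(P_*^2\E U^2+Q_*^2\E V^2\big).\qedhere
\]
\end{proof}

\subsection{The inductive step}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Condition on the pairs $(X_i,Y_i)$ with $i<k$. This fixes $M_{k-1}$, $N_{k-1}$,
$a_k$ and $b_k$. Claim~\ref{clm:base} applies to $U=a_kX_k$ and $V=b_kY_k$, since
$\E UV=\rho a_kb_k$. Averaging over the conditioning gives
\[
 \E J(M_k,N_k)\le\E J(M_{k-1},N_{k-1})+L\E\big[a_k^2|b_k|+|a_k|b_k^2\big].
\]
Sum over $k$, noting that $(M_0,N_0)=(\E f,\E g)$ and $(M_n,N_n)=(f(X),g(Y))$.
\end{proof}

\section{Majority is stablest}\label{sec:mis}

We bound $\Delta$ with the hypercontractive inequality of Bonami and
Beckner~\cite{Bonami,Beckner}, in its two-function form
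\cite[Chapter~9]{ODbook}. Appendix~\ref{app:standard} recalls the proof.

\begin{fact}\label{fact:hyper}
Let $p=1+\rho^2$. For all $u,v:\bits^n\to[0,\infty)$ we have
$\E u(X)v(Y)\le\|u\|_p\|v\|_2$.
\end{fact}

\begin{claim}\label{clm:sum}
If $f,g$ satisfy the hypotheses of Theorem~\ref{thm:main}, then
$\Delta(f,g)\le\tau^\theta$, where $\theta=(1-\rho)/2$.
\end{claim}

\begin{proof}
Put $v_k=\E a_k^2$ and $w_k=\E b_k^2$. Jensen's inequality and the orthogonality
of martingale increments give
\begin{equation}\label{eq:vk}
 v_k\le\Inf_k(f),\qquad \sum_kv_k=\Var f\le\tfrac14,
\end{equation}
and likewise for $w_k$ and $g$. In particular $\min\{v_k,w_k\}\le\tau$. Also
$1/p\ge1-\rho/2=1/2+\theta$, because
$(1+\rho^2)(1-\rho/2)=1-\rho(1-\rho)^2/2\le1$. Since $a_k$ is a function of $X$
with $|a_k|\le1$ and $b_k$ is a function of $Y$, Fact~\ref{fact:hyper} gives
\[
 \E a_k^2|b_k|\le\big(\E|a_k|^{2p}\big)^{1/p}w_k^{1/2}
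 \le v_k^{1/2+\theta}w_k^{1/2}\le\tau^\theta(v_k+w_k).
\]
The last step uses
$v^{1/2+\theta}w^{1/2}\le\min\{v,w\}^\theta\max\{v,w\}$, which holds as
$\theta\le1/2$. By symmetry $\E|a_k|b_k^2$ obeys the same bound. Hence
$\Delta(f,g)\le2\tau^\theta(\frac14+\frac14)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=\tau^{(1-\rho)/6}/\sqrt{1-\rho}$, so that $L\tau^\theta=\eps$. If
$\eps\ge1/2$ there is nothing to prove. Otherwise let $F=\eps+(1-2\eps)f$ and
$G=\eps+(1-2\eps)g$. These take values in $[\eps,1-\eps]$, are uniformly within
$\eps$ of $f$ and $g$, and have no larger influences. By Claim~\ref{clm:J}(i),
Theorem~\ref{thm:tensor} and Claim~\ref{clm:sum},
\begin{align*}
 \E f(X)g(Y)&\le\E J(F(X),G(Y))+2\eps\\
 &\le J(\E F,\E G)+L\tau^\theta+2\eps\ \le\ J(\E f,\E g)+5\eps.\qedhere
\end{align*}
\end{proof}

\paragraph{Other product spaces.}
The same argument covers the finite correlated spaces of~\cite{Mos}. Let the
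pairs $(X_i,Y_i)$ be i.i.d.\ on a finite set, with maximal correlation at most
$\rho<1$ and with all atoms of both marginals of mass at least $\alpha$. Put
$\Inf_k(f)=\E\Var_{X_k}f$. Let $a_k$ be the maximum of $|M_k-M_{k-1}|$ over the
value of $X_k$, and define $b_k$ similarly. The proof of
Theorem~\ref{thm:tensor} is unchanged, and the upper bounds in~\eqref{eq:vk} lose
a factor $1/\alpha$. On one coordinate, the general hypercontractivity theorem
\cite[Chapter~10]{ODbook} gives $p=p(\rho,\alpha)\in(1,2)$ with
$(\E u)^2+\rho^2\Var u\le\|u\|_p^2$ for all $u$. By Cauchy--Schwarz this implies
Fact~\ref{fact:hyper} with this $p$ for $n=1$, and the induction in
Appendix~\ref{app:standard} gives it for all $n$. Taking $\theta=1/p-1/2$ and
$\eps=\tau^{\theta/3}$ yields Theorem~\ref{thm:main} with error
$C(\rho,\alpha)\tau^{\theta/3}$.

\section{SoS proof of Majority is Stablest}\label{sec:sos}

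Now regard the values $f(x)$ as indeterminates, constrained by $0\le f(x)\le1$.
The Fourier coefficients $\wh f(S)=\E f(X)\chi_S(X)$, where
$\chi_S(x)=\prod_{i\in S}x_i$, are linear forms in them. Put
$\Inf_k^{\le d}(f)=\sum_{S\ni k,\,|S|\le d}\wh f(S)^2$.

An \emph{SoS proof} of $A\le A'$ expresses $A'-A$ as a sum of terms, each of them
a square times a possibly empty product of constraint polynomials (here $f(x)$
and $1-f(x)$). Its degree is the largest degree of a term. We write
$\vdash A\le A'$ if there is such a proof with degree bounded in terms of the
parameters $\rho,\delta$ below, independently of $n$.

\begin{theorem}[\cite{DMN}]\label{thm:sos}
For $-1<\rho<0$ and $\delta>0$ there are $c$ and $d$, depending only on $\rho$
and $\delta$, such that
\[
 \vdash\ \Stab_\rho(f)\ge1-\frac{\arccos\rho}{\pi}-\delta
 -c\sum_{k=1}^n\big(\Inf_k^{\le d}(f)\big)^2.
\]
\end{theorem}

We use two known facts. The first is the matrix form of Bernstein's positivity
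theorem, whose proof is recalled in Appendix~\ref{app:standard}. The second is
the SoS hypercontractive inequality of Barak et al., also used in~\cite{DMN}.

\begin{fact}\label{fact:bern}
Let $\Gamma(z)$ be a symmetric matrix of polynomials that is positive definite at
every $z\in[0,1]^m$. Then $\Gamma$ is a sum of constant positive semidefinite
matrices, each multiplied by a product of factors $z_i$ and $1-z_i$.
\end{fact}

\begin{fact}[\cite{BBHKSZ}]\label{fact:24}
If $\ell=\sum_{|S|\le d}\wh\ell(S)\chi_S$, then $9^d(\E\ell^2)^2-\E\ell^4$ is a
sum of squares of polynomials of degree at most two in the coefficients
$\wh\ell(S)$.
\end{fact}

\subsection{A polynomial base case}

\begin{lemma}\label{lem:poly}
Let $0<r<1$ and $0<\eps<1/2$, and let $X_1,Y_1$ be $r$-correlated bits. There are
a constant $C$ and a polynomial $B$, with
$B(\frac12,\frac12)<J_r(\frac12,\frac12)+4\eps$, for which the following have SoS
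proofs:
\begin{align*}
 xy&\le B(x,y)&&\text{from } 0\le x,y\le1,\\
 \E B(x+aX_1,y+bY_1)&\le B(x,y)+C(a^4+b^4)&&\text{from } 0\le x\pm a,\ y\pm b\le1.
\end{align*}
\end{lemma}

\begin{proof}
Consider the smooth function
\[
 H(x,y)=J_r\big(\eps+(1-2\eps)x,\ \eps+(1-2\eps)y\big)
 +\eps\big(3+x(1-x)+y(1-y)\big)
\]
on $[0,1]^2$. We have $H(\frac12,\frac12)<J_r(\frac12,\frac12)+4\eps$, and
$H>xy$ by Claim~\ref{clm:J}(i). By Claim~\ref{clm:J}(ii), the matrix
\[
 W_H=\begin{pmatrix}H_{xx}&rH_{xy}\\ rH_{xy}&H_{yy}\end{pmatrix}
 =-r(1-2\eps)^2\begin{pmatrix}P^2&-PQ\\-PQ&Q^2\end{pmatrix}-2\eps I
\]
is negative definite. These three conditions are open in $C^2([0,1]^2)$, where
polynomials are dense, so some polynomial $B$ satisfies them too.
Fact~\ref{fact:bern} for $1\times1$ matrices gives the first SoS proof.

Taylor's formula with integral remainder gives a polynomial identity
\[
 \E B(x+aX_1,y+bY_1)-B(x,y)=(a,b)\,\Gamma\,(a,b)^T,
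\]
where $\Gamma$ is a symmetric matrix of polynomials in $x,y,a,b$ that equals
$\frac12W_B(x,y)$ when $a=b=0$. On the compact set $0\le x\pm a,\ y\pm b\le1$,
the matrix $\Gamma$ is therefore negative definite wherever $a^2+b^2$ is small
enough. So $\frac C2(a^2+b^2)I-\Gamma$ is positive definite on the whole set if
$C$ is large. Apply Fact~\ref{fact:bern} in the variables
$z=(x+a,x-a,y+b,y-b)$, and evaluate the quadratic form at $(a,b)$. This gives the
second SoS proof, because $2(a^4+b^4)-(a^2+b^2)^2$ is a square.
\end{proof}

\subsection{Tensorization and the error terms}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
We may assume $\delta<1$. Choose $\lambda\in(\sqrt{|\rho|},1)$ so close to $1$
that $r=|\rho|/\lambda^2$ satisfies
$2J_r(\frac12,\frac12)=\frac{\arccos(-r)}\pi\le\frac{\arccos\rho}\pi+\frac\delta3$.
Take $B$ and $C$ from Lemma~\ref{lem:poly} with $\eps=\delta/24$, and let $X,Y$
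be $r$-correlated. As in~\cite{KKMO}, we pass to the odd part of $f$. Let
\[
 F=\tfrac12+\sum_{|S|\text{ odd}}\lambda^{|S|}\wh f(S)\chi_S .
\]
Then $F(x)$ is the average of $\frac12(f(z)+1-f(-z))$ over a $\lambda$-correlated
copy $z$ of $x$. So $F(x)$ and $1-F(x)$ are convex combinations of constraint
polynomials, and the same holds for all conditional expectations of $F$.
Expanding in the Fourier basis,
\begin{equation}\label{eq:odd}
 \Stab_\rho(f)=1-2\E F(X)F(Y)+2\big(\wh f(\emptyset)-\tfrac12\big)^2
 +2\sum_{S\ne\emptyset,\ |S|\text{ even}}\rho^{|S|}\wh f(S)^2,
\end{equation}
and the last two terms are sums of squares.

Define $M_k,N_k,a_k,b_k$ as in Section~\ref{sec:tensor} for the pair $(F,F)$, so
that $M_0=N_0=\frac12$. Substitute these into Lemma~\ref{lem:poly} and sum as in
the proof of Theorem~\ref{thm:tensor}. Affine substitutions and sums do not raise
the degree of a proof, so
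\begin{equation}\label{eq:sostensor}
 \vdash\ \E F(X)F(Y)\le\E B(F(X),F(Y))\le B(\tfrac12,\tfrac12)+2C\sum_k\E a_k^4 .
\end{equation}

Split $a_k=\sum_{\max S=k}\wh F(S)\chi_{S\setminus\{k\}}$ as $\ell_k+h_k$, where
$\ell_k$ consists of the terms with $|S|\le d$. Whenever $a=\ell+h$,
\[
 4\ell^4+4h^2-a^4=4h^2(1-a)(1+a)+(a^2-2\ell^2)^2+2a^2(\ell-h)^2 .
\]
Since $\vdash-1\le a_k\le1$, this shows that $\vdash a_k^4\le4\ell_k^4+4h_k^2$.
The polynomials $\Inf_k^{\le d}(f)\pm\E\ell_k^2$ are both sums of squares, so
Fact~\ref{fact:24} gives $\vdash\E\ell_k^4\le9^d(\Inf_k^{\le d}(f))^2$. By
Parseval's identity,
\[
 \vdash\ \sum_k\E h_k^2=\sum_{|S|>d}\wh F(S)^2\le\lambda^{2d}\E f^2\le\lambda^{2d}.
\]
Combining these bounds with~\eqref{eq:odd} and~\eqref{eq:sostensor},
\[
 \vdash\ \Stab_\rho(f)\ge1-\frac{\arccos\rho}\pi-\frac{2\delta}3-16C\lambda^{2d}
 -16C\,9^d\sum_k\big(\Inf_k^{\le d}(f)\big)^2 .
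\]
Finally, choose $d$ with $16C\lambda^{2d}\le\delta/3$.
\end{proof}

\appendix

\section{Facts regarding $J_\rho$}\label{app:J}

The second derivatives below were computed in~\cite{MN}.

\begin{proof}[Proof of Claim~\ref{clm:J}]
Put $s=\Phi^{-1}(x)$, $t=\Phi^{-1}(y)$, $\sigma=\sqrt{1-\rho^2}$ and
$w=(t-\rho s)/\sigma$. From
$J=\int_{-\infty}^s\phi(z)\Phi\big(\frac{t-\rho z}\sigma\big)\,dz$ and
$ds/dx=1/\phi(s)$ we get
\[
 J_x=\Phi(w),\qquad J_{xx}=-\frac{\rho\,\kappa}{\phi(s)^2},\qquad
 J_{xy}=\frac{\kappa}{\phi(s)\phi(t)},\qquad
 \text{where }\kappa=\frac{\phi(s)\phi(w)}\sigma .
\]
Here $\kappa$ is the joint density of $(Z,Z')$ at $(s,t)$. Both $J$ and $\kappa$
are symmetric, so (ii) holds with $P=\sqrt\kappa/\phi(s)$ and
$Q=\sqrt\kappa/\phi(t)$. For (i), note that $0\le J_x\le1$, and that
$J(\cdot,y)$ is concave with $J(0,y)=0$ and $J(1,y)=y$.

For (iii), let $s_0=\Phi^{-1}(1-\eps)$. On $[\eps,1-\eps]^2$ we have
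$|s|,|t|\le s_0$, and so $|w|/\sigma\le s_0/(1-\rho)$. We use the standard tail
bounds $\eps\le\phi(s_0)/s_0$ and $\eps\le\frac12e^{-s_0^2/2}$.

Up to an additive constant, $\log P=(s^2-w^2)/4$. Its derivatives in $s$ and $t$
are $\frac s2+\frac{\rho w}{2\sigma}$ and $-\frac w{2\sigma}$, both at most
$\frac{s_0}{2(1-\rho)}$ in absolute value. By the first tail bound, its
derivatives in $x$ and $y$ are at most $\frac1{2(1-\rho)\eps}$ in absolute value.
Hence $\log P$, and by symmetry $\log Q$, varies by at most
$\eta=\frac{a+b}{(1-\rho)\eps}$ on $R$. By the second tail bound,
$PQ=\frac{\phi(w)}{\sigma\phi(t)}\le\frac1{2\sigma\eps}$. Since
$\sigma\ge\sqrt{1-\rho}$,
\[
 \max_R(PQ)-\big(\min_RP\big)\big(\min_RQ\big)
 \le(1-e^{-2\eta})\max_R(PQ)\le\frac{\eta}{\sigma\eps}\le L(a+b).\qedhere
\]
\end{proof}

\section{Two standard facts}\label{app:standard}

Both arguments are classical; the first follows~\cite[Chapter~9]{ODbook}.

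\begin{proof}[Proof of Fact~\ref{fact:hyper}]
For $n=1$ we may scale so that $u(x)=1+\alpha x$ and $v(y)=1+\beta y$, with
$|\alpha|,|\beta|\le1$. By Cauchy--Schwarz,
$\E u(X)v(Y)=1+\rho\alpha\beta\le(1+\rho^2\alpha^2)^{1/2}\|v\|_2$. Since
$1\le p\le2$, Bernoulli's inequality and $\binom p{2j}\ge0$ give
\[
 (1+\rho^2\alpha^2)^{p/2}\le1+\tbinom p2\alpha^2
 \le\sum_{j\ge0}\tbinom p{2j}\alpha^{2j}=\|u\|_p^p .
\]
For $n>1$, apply the inductive hypothesis conditionally on $(X_n,Y_n)$, and then
the case $n=1$:
\[
 \E u(X)v(Y)\le\E\big[\|u(\cdot,X_n)\|_p\,\|v(\cdot,Y_n)\|_2\big]
 \le\|u\|_p\|v\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:bern}]
In one variable, let $\beta_i(z)=\binom Ni z^i(1-z)^{N-i}$ for $0\le i\le N$. For
$j\le N$ we have $z^j=\sum_i\binom ij\binom Nj^{-1}\beta_i(z)$, and for fixed $j$
the coefficient of $\beta_i$ is $(i/N)^j+O(1/N)$ uniformly in $i$. Expand every
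monomial of $\Gamma$ in this way. The coefficient of
$\beta_{i_1}(z_1)\cdots\beta_{i_m}(z_m)$ is then
$\Gamma(i_1/N,\dots,i_m/N)+O(1/N)$. By compactness the least eigenvalue of
$\Gamma$ is bounded away from zero on $[0,1]^m$, so all these coefficients are
positive definite when $N$ is large.
\end{proof}

\end{document}
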